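# FLUCTUATIONS OF DEGENERATE EIGENVALUES IN THE CRUSHED ICE PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the Dirichlet eigenvalues of a bounded open set in $\mathbb R^d$, $d\ge2$, perforated by $N$ small independent holes whose total capacity is of order one. The limiting eigenvalue may have any multiplicity $q$. We show that it splits like the spectrum of a $q\times q$ matrix, which is the sum of a deterministic part and an asymptotically Gaussian part of order $N^{-1/2}$. This answers a question of Biskup and Fukushima. No regularity of the domain or of the holes is needed. For spherical holes and a regular density, the deterministic part is negligible when $d\le5$, is of the same order as the Gaussian part when $d=6$, and can dominate when $d\ge7$. In a ball, the second eigenvalue splits according to the Gaussian Orthogonal Ensemble in every dimension.

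## 1 Introduction

### 1.1 Spectra of randomly perforated domains

This paper describes how a multiple eigenvalue breaks up when many small random holes are removed from a domain. Fix $d\ge2$, a bounded open set $D\subset\mathbb R^d$, and a bounded probability density $\rho$ vanishing outside $D$. Given $\alpha>0$, define $\varepsilon=\varepsilon_N$ by

$$\frac{2\pi N}{|\log\varepsilon|}=\alpha\quad(d=2),\qquad Nc_d\,\varepsilon^{d-2}=\alpha\quad(d\ge3),\tag{1}$$

where $c_d=d(d-2)|B_1|$ and $|B_1|$ is the volume of the unit ball. We take $N$ large enough that $\varepsilon<1/2$. Remove from $D$ the balls $\overline B(X_i,\varepsilon)$, $i\le N$, whose centres are independent with density $\rho$. The Dirichlet eigenvalues of $-\Delta$ in the remaining set converge to those of $-\Delta+\alpha\rho$ in $D$. This is the crushed ice problem.

Kac [12] explained the limit as follows. Let $\xi$ be a Brownian motion with generator $\Delta$, and let $S_t$ be its Wiener sausage of radius $\varepsilon$ up to time $t$. The probability that the holes miss the path is

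$$\Big(1-\int_{S_t}\rho\Big)^N\approx\exp\Big(-\alpha\int_0^t\rho(\xi_s)\,ds\Big).$$

Thus each hole acts like the potential $\frac\alpha N\delta_{X_i}$. If an eigenvalue of the limit has orthonormal eigenfunctions $\varphi_1,\dots,\varphi_q$, formal perturbation theory predicts that it splits like the spectrum of the matrix with entries

$$\frac\alpha N\sum_{i\le N}\varphi_j(X_i)\varphi_l(X_i)-\alpha\int\rho\,\varphi_j\varphi_l .$$

This matrix is of order $N^{-1/2}$. In high dimension the argument is incomplete. The holes change the eigenfunctions by an amount of order $\varepsilon$ in $L^2$, so second-order terms are of order $\varepsilon^2$. This is not small compared with $N^{-1/2}$ when $d\ge6$. We shall prove that these terms are deterministic up to $o(N^{-1/2})$, and compute their leading order.

The convergence of the spectrum goes back to Kac [12], Rauch and Taylor [16], and Papanicolaou and Varadhan [15]. See Baxter and Jain [2] for general obstacles and diffusions. Gaussian fluctuations of simple eigenvalues were obtained for $d=3$ by Figari, Orlandi and Teta [6] and by Ozawa [14]. Biskup, Fukushima and König [4] treated a lattice analogue, again for simple eigenvalues, and observed that degeneracy can rule out a Gaussian limit.

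The closest work is the recent central limit theorem of Biskup and Fukushima [3], for spherical holes and eigenvalues that are simple in the limit. In their Section 1.3 they pose the limit law in the degenerate case as an open problem. The effect of one hole on an exactly degenerate eigenvalue is known [7]. The difficulty they point out is that, once holes are present, the degeneracy is only approximate.

Our starting point is an idea from Véber's work on super-Brownian motion among obstacles [17, Lemma 2], which itself develops Kac's method. The second moment of a quenched expectation is an annealed expectation over two independent paths, and is controlled by the intersection of their sausages. We carry this computation one order further. Once the terms in which the two paths share at most one hole are removed, what remains is governed by the square of the intersection and is $o(1/N)$. We never follow an individual eigenvalue, so degeneracy causes no difficulty. We also use Hoeffding's decomposition [10] and the Efron–Stein inequality [5]. The appendix contains a weighted version of Le Gall's central limit theorem for the volume of the sausage [13].

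### 1.2 Statement of the main results

We work in a more general setting. Let $L=-\operatorname{div}(a\nabla)$, where $a$ is a bounded, measurable, uniformly elliptic field of symmetric matrices on $\mathbb R^d$. Fix an open ball $O$ containing every point at distance at most $1$ from $D$. For compact $K\subset O$, set

$$\operatorname{Cap}(K)=\inf\Big\{\int\nabla w\cdot a\nabla w:\ w\in C_c^\infty(O),\ w\ge1\text{ on }K\Big\}.$$

Let $X$ have density $\rho$. On the same probability space, let $K^N$ be random compact subsets of $\overline B(X,\varepsilon_N)$. Our only further assumption is that, for some random variable $\kappa$,

$$N\operatorname{Cap}(K^N)\longrightarrow\kappa\quad\text{in probability.}\tag{H}$$

By (1) we have $\operatorname{Cap}(K^N)\le C/N$, so $\kappa$ is bounded. Freezing the coefficients and scaling shows that (H) holds when $a$ is continuous and $K^N=X+\varepsilon S$, for any random compact subset $S$ of the unit ball. We speak of the *spherical model* when $a=I$ and $K^N=\overline B(X,\varepsilon)$. In that case $\kappa=\alpha$.

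The following notation is used throughout.

- Under $\mathbf P$, the triples $(X_i,\kappa_i,(K_i^N)_N)$ are independent copies of $(X,\kappa,(K^N)_N)$, and $\Gamma_N=\bigcup_{i\le N}K_i^N$.
- $H_N$ is the operator $L$ with form domain $H_0^1(D\setminus\Gamma_N)$. Its eigenvalues are $\lambda_1^N\le\lambda_2^N\le\cdots$.
- $V(x)=\rho(x)\mathbf E[\kappa\mid X=x]$, and $H=L+V$ has form domain $H_0^1(D)$ and eigenvalues $\lambda_1\le\lambda_2\le\cdots$.
- $\lambda=\lambda_{k+1}=\dots=\lambda_{k+q}$ is an eigenvalue of multiplicity exactly $q$, and $\boldsymbol\varphi=(\varphi_1,\dots,\varphi_q)^T$ is a real orthonormal basis of its eigenspace.
- $\mu_1(M)\le\dots\le\mu_q(M)$ are the eigenvalues of a symmetric $q\times q$ matrix $M$.

Define

$$\Xi_N=\frac1{\sqrt N}\sum_{i\le N}\Big(\kappa_i\,\boldsymbol\varphi(X_i)\boldsymbol\varphi(X_i)^T-\mathbf E\big[\kappa\,\boldsymbol\varphi(X)\boldsymbol\varphi(X)^T\big]\Big).$$

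The summands are bounded. Hence $\Xi_N$ converges in law to a centred Gaussian matrix $\Xi$ with the covariance of $\kappa\,\boldsymbol\varphi(X)\boldsymbol\varphi(X)^T$.

**Theorem 1.** *Assume* (H). *There are deterministic symmetric matrices $B_N\to0$ and random symmetric matrices $M_N$ such that*

$$\sqrt N\,(M_N-B_N)-\Xi_N\longrightarrow0\quad\text{in probability},$$

*and, with probability tending to one, $\lambda^N_{k+j}=\lambda+\mu_j(M_N)$ for all $j\le q$. In particular,*

$$\sqrt N\,(\lambda_{k+j}^N-\lambda)-\mu_j\big(\sqrt N B_N+\Xi_N\big)\longrightarrow0\quad\text{in probability.}\tag{2}$$

*Moreover, if $\psi_1,\dots,\psi_q$ are corresponding orthonormal eigenfunctions of $H_N$, there are corresponding orthonormal eigenvectors $o_j$ of $M_N$ such that $\|\psi_j-o_j\cdot\boldsymbol\varphi\|_2\to0$ in probability.*

Since (2) holds in probability, the limit laws below hold jointly for finitely many values of $\lambda$.

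**Corollary 1.** *Consider a subsequence along which an ordered orthonormal eigenbasis of $B_N$ converges, and each gap $\sqrt N(\mu_{j+1}(B_N)-\mu_j(B_N))$ converges in $[0,\infty]$. The infinite gaps cut $\{1,\dots,q\}$ into blocks. For a block $J$ with smallest element $j_0$, let $\Xi_J$ be the corresponding diagonal block of $\Xi$ in the limiting basis, and let $C_J$ be the limit of $\operatorname{diag}\big(\sqrt N(\mu_j(B_N)-\mu_{j_0}(B_N))\big)_{j\in J}$. Then, jointly over the blocks,*

$$\big(\sqrt N(\lambda_{k+j}^N-\lambda-\mu_{j_0}(B_N))\big)_{j\in J}$$

*converges in law to the ordered spectrum of $C_J+\Xi_J$.*

Every subsequence has a further subsequence of this kind. To obtain limits along the full sequence, we compute $B_N$. Set

$$\eta_N=N^{-1}\ \ (d=2,3),\qquad\eta_N=\varepsilon^2|\log\varepsilon|^2\ \ (d=4),\qquad\eta_N=\varepsilon^2\ \ (d\ge5).$$

For $d\ge5$, let $h_1(y)=1\wedge|y|^{2-d}$, and let $\mathcal S$ be the Wiener sausage of radius $1$ of an infinite Brownian path started at $0$. Put

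$$\gamma_d=c_d^{-2}\,\mathrm E\Big[\Big|\int_{\mathcal S}\nabla h_1(y)\,dy\Big|^2\Big].$$

This constant is shown to be finite in the appendix.

**Theorem 2.** *Consider the spherical model, so that $V=\alpha\rho$.*

(i) *If $\rho$ agrees on $D$ with a Lipschitz function, then $B_N=O(\eta_N)$.*

(ii) *If $d\ge5$ and $\rho\in C_c^\infty(D)$, then $\varepsilon^{-2}B_N\to B$, where*

$$B_{jl}=\int_DV\Big(\frac{\nabla\varphi_j\cdot\nabla\varphi_l}{d-2}+\frac{d-2}{d(d-4)}(V-\lambda)\varphi_j\varphi_l-\gamma_dV\varphi_j\varphi_l\Big).\tag{3}$$

**Corollary 2.** *In the spherical model, the following convergences hold in law, jointly in $j$.*

(a) *If $d\le5$ and $\rho$ is as in* (i), *then $\sqrt N(\lambda^N_{k+j}-\lambda)\to\mu_j(\Xi)$.*

(b) *If $d=6$ and $\rho$ is as in* (ii), *then $\sqrt N(\lambda^N_{k+j}-\lambda)\to\mu_j\big(\Xi+(\alpha/4\pi^3)^{1/2}B\big)$.*

(c) *If $d\ge7$, $\rho$ is as in* (ii) *and $B$ has simple spectrum, choose $\boldsymbol\varphi$ so that $B$ is diagonal with increasing entries. Then $\sqrt N(\lambda^N_{k+j}-\lambda-\mu_j(B_N))\to\Xi_{jj}$.*

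(d) *Let $d\ge2$, let $D$ be the unit ball and let $\rho$ be uniform. Take $\lambda=\lambda_2=\dots=\lambda_{d+1}$, with $\boldsymbol\varphi(x)=f(|x|)x/|x|$, and let $\bar\lambda^N$ be the average of $\lambda_2^N,\dots,\lambda_{d+1}^N$. Then*

$$\sqrt N(\lambda^N_{1+j}-\bar\lambda^N)\to\tau\big(\mu_j(\mathbf W)-d^{-1}\operatorname{tr}\mathbf W\big),\qquad\tau^2=\frac{\alpha^2\,\mathbf E[f(|X|)^4]}{d(d+2)},$$

*where $\mathbf W$ is a $d\times d$ GOE matrix whose off-diagonal entries have variance $1$.*

**Remark 1.** The limit in (a) is not Gaussian unless $\Xi$ is almost surely scalar, because $\mu_q(\Xi)-\mu_1(\Xi)$ is nonnegative and otherwise nonconstant. When $d\ge7$ and $B$ has multiple eigenvalues, Corollary 1 still describes all the limit laws, but we do not compute the further terms of $B_N$ that select among them.

**Remark 2.** The restriction $d\le5$ in (a) is sharp. Let $D$ be the union of two disjoint balls. Concentrate $\rho$ near the centre of the first, and choose the radius of the second so that the two lowest eigenvalues of $H$ coincide. Then $B=\operatorname{diag}(b,0)$. For small $\alpha$, formula (3) gives $b<0$, since the gradient of the principal eigenfunction of a ball vanishes at the centre.

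Section 2 estimates the measure of paths that meet one or two holes. In Section 3 we linearize the fluctuations of smooth functions of $H_N$. Section 4 deals with the mean of the resolvent in the spherical model. The theorems and corollaries are deduced in Section 5, and the second-order expansion is proved in the appendix.

## 2 Some estimates for paths meeting the holes

Under $\mathrm P_x$, let $\xi$ be the diffusion with generator $-L$ started at $x$. Write $\tau_D$ for its exit time from $D$ and $\tau_K$ for its entrance time into $K$. For a bounded measurable $W\ge0$, set

$$\mathcal E_W(u,v)=\int_D(\nabla u\cdot a\nabla v+Wuv).$$

Let $G_W=(L+W)^{-1}$ with Dirichlet conditions in $D$. Let $G_W^K$ be the same operator in $D\setminus K$, extended by zero. We put $u_0=G_01$, and

$$g(r)=r^{2-d}\ \ (d\ge3),\qquad g(r)=1+\log^+(1/r)\ \ (d=2).$$

We use the following classical facts ([1], [9, Chapter 8], [8, Chapters 2 and 4]).

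**(F1)** The Green function of $L$ in $O$ is at most $Cg(|x-y|)$. The Green function $G(x,y)$ of $L$ in $D$ is continuous off the diagonal. If $f$ is bounded, $G_Wf$ is bounded and continuous in $D$. For $n>d/4$, $G_0^n$ is bounded from $L^2$ to $L^\infty$. Finally $|G_W^Kf|\le G_0|f|$. In particular, the eigenfunctions of $H$ and of $G_0$ are bounded.

**(F2)** For compact $K\subset D$, the function

$$h_K^W(y)=\mathrm E_y\big[e^{-\int_0^{\tau_K}W(\xi_s)ds};\ \tau_K<\tau_D\big]$$

agrees almost everywhere, and everywhere off $K$, with the $G_W$-potential of a measure $e_K^W$ carried by $K$. The mass of $e_K^W$ is

$$\operatorname{Cap}_W(K)=\mathcal E_W(h_K^W,h_K^W)=\inf\{\mathcal E_W(w,w):w\in C_c^\infty(D),\ w\ge1\text{ on }K\}.$$

The same holds in $O$ with $W=0$. We then write $h_K$, and the mass is $\operatorname{Cap}(K)$.

Define a measure $\mathbf m$ on paths $\omega$ with finite lifetime $\ell$ by

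$$\mathbf m[F]=\int_0^\infty dt\int_Ddx\ \mathrm E_x\big[F(\xi|_{[0,t]});\ t<\tau_D\big].$$

Its total mass is $\int u_0<\infty$. Let $A_W=\int_0^\ell W(\omega_s)ds$, and let $I_K$ be the indicator that $\omega$ meets $K$. For bounded $f_1,f_2,U$, the Feynman–Kac formula, the Markov property and symmetry give

$$\mathbf m\big[f_1(\omega_0)f_2(\omega_\ell)e^{-A_W}(1-I_K)\big]=\langle f_1,G_W^Kf_2\rangle,\tag{4}$$

$$\mathbf m\big[f_1(\omega_0)f_2(\omega_\ell)e^{-A_W}A_U\big]=\int U\,G_Wf_1\,G_Wf_2,\qquad\mathbf m[A_U^2]=2\langle Uu_0,G_0(Uu_0)\rangle.\tag{5}$$

Finally, let $p(\omega)=\mathbf E[I_{K^N}(\omega)]$. In the spherical model, $p$ is the integral of $\rho$ over the Wiener sausage of $\omega$.

**Proposition 1.** *As $N\to\infty$, we have $Np\to A_V$ in $L^2(\mathbf m)$, and*

$$N^3\,\mathbf E\Big[\mathbf m\big[I_{K_1^N}I_{K_2^N}\big]^2\Big]\longrightarrow0.\tag{6}$$

For Brownian motion and balls, a quantitative form of the first statement is [17, Proposition 1]. Our proof needs the following lemma on a single hole, which is proved at the end of the section.

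**Lemma 1.** *Fix $W$ and bounded $f_1,f_2$, and let $J_W(K)=\mathbf m[f_1(\omega_0)f_2(\omega_\ell)e^{-A_W}I_K]$. For every compact $K\subset O$,*

$$|J_W(K)|\le C\|f_1\|_\infty\|f_2\|_\infty\operatorname{Cap}(K).$$

*For each $x\in D$, uniformly over $K\subset\overline B(x,\varepsilon)$ as $\varepsilon\to0$,*

$$\operatorname{Cap}_W(K)=(1+o(1))\operatorname{Cap}(K),\qquad J_W(K)=\big(G_Wf_1(x)\,G_Wf_2(x)+o(1)\big)\operatorname{Cap}(K).$$

**Proof of Proposition 1.** By Lemma 1 and (H),

$$NJ_W(K^N)\longrightarrow\kappa\,G_Wf_1(X)\,G_Wf_2(X)\quad\text{boundedly, in probability.}\tag{7}$$

Take expectations with $f_1=f_2=1$ and $W=\theta V$. By (5), $\mathbf m[Np\,e^{-\theta A_V}]\to\mathbf m[A_Ve^{-\theta A_V}]$ for every $\theta\ge0$. Using $A_V\ge(1-e^{-\theta A_V})/\theta$ and then letting $\theta\downarrow0$, we get

$$\liminf_N\mathbf m[Np\,A_V]\ge\mathbf m[A_V^2].\tag{8}$$

Next, let $K\subset\overline B(x,\varepsilon)$ and $K'\subset\overline B(x',\varepsilon)$, with $x,x'\in D$. Apply the strong Markov property at the entrance into the first hole met, and then at the entrance into the other one. This gives $\mathbf m[I_KI_{K'}]\le t(K,K')+t(K',K)$, where

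$$t(K,K')=\int_Ddy\ \mathrm E_y[w(\xi_{\tau_K});\tau_K<\tau_D],\qquad w(z)=\mathrm E_z[u_0(\xi_{\tau_{K'}});\tau_{K'}<\tau_D].$$

By (F1) and (F2), $\int_D\mathrm P_y(\tau_K<\tau_D)\,dy\le C/N$ and $w\le C$. If $|x-x'|\ge4\varepsilon$, we also have $w\le Cg(|x-x'|)/N$ on $K$. Since $g(4\varepsilon)\ge N/C$, in all cases

$$\mathbf m[I_KI_{K'}]\le\frac CN\min\Big(1,\frac{g(|x-x'|)}N\Big).\tag{9}$$

The variable $Q=g(|X_1-X_2|)$ is integrable because $\rho$ is bounded. By (9), the left side of (6) is at most $C\,\mathbf E[Q\min(1,Q/N)]$, which tends to zero.

For fixed distinct $x,x'\in D$, (F1), (F2) and Lemma 1 give

$$\int_D\mathrm P_y(\tau_K<\tau_D)\,dy=(u_0(x)+o(1))\operatorname{Cap}(K),$$

and, uniformly on $K$,

$$w=\big(u_0(x')G(x,x')+o(1)\big)\operatorname{Cap}(K').$$

The bound (9) provides an integrable domination, so

$$\limsup_N\mathbf m[(Np)^2]=\limsup_NN^2\,\mathbf E\,\mathbf m\big[I_{K_1^N}I_{K_2^N}\big]\le2\,\mathbf E\big[\kappa_1\kappa_2u_0(X_1)u_0(X_2)G(X_1,X_2)\big].$$

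By (5), the right side equals $\mathbf m[A_V^2]$. Together with (8), this proves $\mathbf m[(Np-A_V)^2]\to0$. $\Box$

**Proof of Lemma 1.** The first bound follows from

$$\mathbf m[I_K]\le\|u_0\|_\infty\|h_K\|_1\le C\operatorname{Cap}(K).$$

By Sobolev's inequality, $\|h_K\|_r^2\le C\operatorname{Cap}(K)$ for some $r>2$. Interpolating with the $L^1$ bound gives $\|h_K\|_2^2\le C\operatorname{Cap}(K)^{1+\theta}$ for some $\theta>0$.

Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $x$. For small $\varepsilon$,

$$\begin{aligned}\operatorname{Cap}(K)\le\operatorname{Cap}_W(K)&\le\mathcal E_W(\chi h_K,\chi h_K)\\&=\int\nabla h_K\cdot a\nabla(\chi^2h_K)+\int h_K^2(\nabla\chi\cdot a\nabla\chi+W\chi^2).\end{aligned}$$

The first integral equals $\operatorname{Cap}(K)$ and the second is $O(\|h_K\|_2^2)$. This proves the statement on capacities.

Finally, by the strong Markov property,

$$J_W(K)=\int_Df_1(y)\,\mathrm E_y\big[e^{-\int_0^{\tau_K}W(\xi_s)ds}\,G_Wf_2(\xi_{\tau_K});\ \tau_K<\tau_D\big]dy.$$

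Since $G_Wf_2$ is continuous at $x$, this equals $G_Wf_2(x)\int f_1h_K^W+o(\operatorname{Cap}(K))$. By (F2) and continuity again,

$$\int f_1h_K^W=\int G_Wf_1\,de_K^W=(G_Wf_1(x)+o(1))\operatorname{Cap}_W(K).\qquad\Box$$

## 3 Fluctuations of smooth functions of $H_N$

Let $T_N=G_0^{\Gamma_N}$, which is $H_N^{-1}$ extended by zero, and let $T=H^{-1}$. Both have their spectrum in $[0,r_0]$, where $r_0=\|G_0\|$. If $F(x)=\Phi(1/x)$ with $\Phi\in C^\infty[0,r_0]$, we write $F(H_N)$ for $\Phi(T_N)$. The resolvent $(H_N+\beta)^{-1}$ corresponds to $\Phi_\beta(r)=r/(1+\beta r)$.

For every $m$, the functions $1$ and $\Phi_\beta$, $\beta>0$, span a dense subspace of $C^m[0,r_0]$. Indeed, the closure of their span contains $\partial_\beta^j\Phi_\beta|_{\beta=0}=(-1)^jj!\,r^{j+1}$ for all $j\ge0$.

**Proposition 2.** *We have $\|T_N-T\|\to0$ in probability. Moreover, for $F$ as above and $j,l\le q$,*

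$$\sqrt N\Big(\langle\varphi_j,F(H_N)\varphi_l\rangle-\mathbf E\langle\varphi_j,F(H_N)\varphi_l\rangle\Big)-F'(\lambda)(\Xi_N)_{jl}\longrightarrow0\quad\text{in }L^2(\mathbf P).\tag{10}$$

We deduce this from two lemmas, which are proved afterwards. The first contains the computation with two paths.

**Lemma 2.** *Let $\beta\ge0$, let $f_1,f_2$ be bounded, and set $v_j=(H+\beta)^{-1}f_j$ and $U_N=\langle f_1,(H_N+\beta)^{-1}f_2\rangle$. Then $\mathbf EU_N\to\langle f_1,v_2\rangle$, and in $L^2(\mathbf P)$,*

$$\sqrt N(U_N-\mathbf EU_N)+\frac1{\sqrt N}\sum_{i\le N}\Big(\kappa_i(v_1v_2)(X_i)-\mathbf E[\kappa(v_1v_2)(X)]\Big)\longrightarrow0.$$

**Lemma 3.** *There is an integer $m=m(d)$ such that, for all $\Phi\in C^m[0,r_0]$ and bounded $f_1,f_2$,*

$$\operatorname{Var}\langle f_1,\Phi(T_N)f_2\rangle\le CN^{-1}\|\Phi\|_{C^m}^2\|f_1\|_\infty^2\|f_2\|_\infty^2.$$

**Proof of Proposition 2.** Let $\Pi_n$ be the projection on the first $n$ eigenfunctions of $G_0$. These are bounded, so Lemma 2 with $\beta=0$ gives $\|\Pi_n(T_N-T)\Pi_n\|\to0$ in probability. As quadratic forms, $0\le T_N\le G_0$. Hence

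$$\|T_N(1-\Pi_n)\|^2\le r_0\,\|(1-\Pi_n)G_0(1-\Pi_n)\|,$$

and the same holds for $T$. The right side tends to zero as $n\to\infty$, since $G_0$ is compact. This proves the first statement.

The expression in (10) is linear in $\Phi$. By Lemma 3, its $L^2(\mathbf P)$ norm is at most $C\|\Phi\|_{C^m}$, uniformly in $N$. It vanishes for $\Phi=1$. It tends to zero for $\Phi=\Phi_\beta$ by Lemma 2, because $(H+\beta)^{-1}\varphi_j=\varphi_j/(\lambda+\beta)$. Density completes the proof. $\Box$

**Proof of Lemma 2.** Put $\Psi(\omega)=f_1(\omega_0)f_2(\omega_\ell)e^{-\beta\ell}$ and $I_i=I_{K_i^N}$. By (4),

$$U_N=\mathbf m\Big[\Psi\prod_{i\le N}(1-I_i)\Big].$$

Thus $\mathbf EU_N=\mathbf m[\Psi(1-p)^N]$. By Proposition 1, this converges to $\mathbf m[\Psi e^{-A_V}]=\langle f_1,v_2\rangle$.

Write $1-I_i=(1-p)-(I_i-p)$ and expand the product:

$$\prod_{i\le N}(1-I_i)=(1-p)^N-(1-p)^{N-1}\sum_{i\le N}(I_i-p)+\mathcal R.\tag{11}$$

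Here $\mathcal R$ collects the terms with at least two factors $I_i-p$. For two paths $\omega,\omega'$, set

$$b=(1-p(\omega))(1-p(\omega')),\qquad c=\operatorname{Cov}(I_1(\omega),I_1(\omega')).$$

By independence of the holes,

$$\mathbf E[\mathcal R(\omega)\mathcal R(\omega')]=\sum_{n=2}^N\binom Nnc^nb^{N-n}=(b+c)^N-b^N-Nb^{N-1}c.$$

Both $b$ and $b+c=\mathbf E[(1-I_1(\omega))(1-I_1(\omega'))]$ lie in $[0,1]$. By Taylor's formula, the last expression is therefore at most $N^2c^2/2$ in absolute value.

Exchanging the integrations over paths and holes gives

$$(\mathbf m\otimes\mathbf m)[c^2]=\mathbf E\Big[\mathbf m[(I_1-p)(I_2-p)]^2\Big]\le\mathbf E\big[\mathbf m[I_1I_2]^2\big].$$

The inequality holds because centring in each of two independent variables is an orthogonal projection. It follows from (6) that

$$\mathbf E\big[\mathbf m[\Psi\mathcal R]^2\big]\le\tfrac12\|\Psi\|_\infty^2N^2\,\mathbf E\big[\mathbf m[I_1I_2]^2\big]=o(1/N).$$

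The linear term of (11) contributes $-\sum_i(j_i-\mathbf Ej_i)$ to $U_N$, where $j_i=\mathbf m[\Psi(1-p)^{N-1}I_i]$. This is a sum of independent centred variables. It is therefore enough to show that $Nj_1\to\kappa_1(v_1v_2)(X_1)$ in $L^2(\mathbf P)$.

The variables $Nj_1$ are uniformly bounded by Lemma 1, so convergence in probability suffices. We have

$$\mathbf E\big|Nj_1-NJ_{V+\beta}(K_1^N)\big|\le\|\Psi\|_\infty\,\mathbf m\Big[\big|(1-p)^{N-1}-e^{-A_V}\big|\,Np\Big].$$

This tends to zero by Proposition 1 and the Cauchy–Schwarz inequality. We conclude by (7). $\Box$

**Proof of Lemma 3.** Fix a closed set $\Gamma$ and a compact set $K$ with $\operatorname{Cap}(K)\le C/N$. Let $S=G_0^\Gamma$ and $S'=G_0^{\Gamma\cup K}$. By (4) and Lemma 1, for bounded complex functions $f,f'$,

$$\Big|\int f\,(S-S')f'\Big|\le\|f\|_\infty\|f'\|_\infty\,\mathbf m[I_K]\le\frac CN\|f\|_\infty\|f'\|_\infty.\tag{12}$$

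Fix an integer $n>d/4$. Taylor's formula gives

$$e^{iuS}=\sum_{j<n}\frac{(iuS)^j}{j!}+S^nE_u,\qquad\|E_u\|_{L^2\to L^2}\le|u|^n.$$

By (F1), $S$ is bounded on $L^\infty$ and $S^n$ is bounded from $L^2$ to $L^\infty$, uniformly in $\Gamma$. Hence $\|e^{iuS}f\|_\infty\le C(1+|u|)^n\|f\|_\infty$, and likewise for $S'$. We insert these bounds and (12) into the identity

$$e^{isS}-e^{isS'}=i\int_0^se^{iuS}(S-S')e^{i(s-u)S'}du,$$

and obtain

$$\big|\langle f_1,(e^{isS}-e^{isS'})f_2\rangle\big|\le CN^{-1}(1+|s|)^{2n+1}\|f_1\|_\infty\|f_2\|_\infty.$$

Take $m=2n+3$, and extend $\Phi$ to a compactly supported function on $\mathbb R$ with comparable $C^m$ norm. By Fourier inversion, adding one hole changes $\langle f_1,\Phi(S)f_2\rangle$ by at most $CN^{-1}\|\Phi\|_{C^m}\|f_1\|_\infty\|f_2\|_\infty$. Resampling one of the $N$ holes changes it by at most twice this amount. The Efron–Stein inequality bounds the variance by half the sum of the $N$ mean squared changes, which proves the lemma. $\Box$

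## 4 The mean of the resolvent in the spherical model

In this section and in the appendix we consider the spherical model. We fix a normalized eigenfunction $\varphi=y\cdot\boldsymbol\varphi$, where $y\in\mathbb R^q$ and $|y|=1$.

**Proposition 3.** *Let $\beta>0$. Under the assumption of Theorem 2*(i),

$$\mathbf E\langle\varphi,(H_N+\beta)^{-1}\varphi\rangle=\frac1{\lambda+\beta}+O(\eta_N).\tag{13}$$

*Under the assumptions of Theorem 2*(ii), *with $\varpi=\frac2{d(d-4)}\int V\varphi^2$,*

$$\mathbf E\langle\varphi,(H_N+\beta)^{-1}\varphi\rangle=\frac1{\lambda+\beta}-\varepsilon^2\Big(\frac{y\cdot By}{(\lambda+\beta)^2}+\frac\varpi{\lambda+\beta}\Big)+o(\varepsilon^2).\tag{14}$$

The proof of (14) is given in the appendix.

**Proof of (13).** Put

$$\Psi=\varphi(\omega_0)\varphi(\omega_\ell)e^{-\beta\ell},\qquad\delta=Np-A_V,\qquad\mathbf m_\beta=e^{-\beta\ell}\mathbf m.$$

Since $|(1-p)^N-e^{-Np}|\le1/N$,

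$$\mathbf E\langle\varphi,(H_N+\beta)^{-1}\varphi\rangle=\mathbf m[\Psi e^{-A_V}e^{-\delta}]+O(1/N).\tag{15}$$

Both $Np$ and $A_V$ are nonnegative, so $|e^{-A_V}(e^{-\delta}-1+\delta)|\le\delta^2/2$. As $\mathbf m[\Psi e^{-A_V}]=1/(\lambda+\beta)$, it suffices to prove

$$\mathbf m_\beta[\delta^2]=O(\eta_N),\qquad\mathbf m[\Psi e^{-A_V}\delta]=O(\eta_N).\tag{16}$$

Let $R=2\operatorname{diam}D+1$. Let $h$ be the continuous radial function that equals $1$ on $\overline B(0,\varepsilon)$, is harmonic outside this ball, and vanishes on $\partial B(0,R)$. Then $-\Delta h=e_\varepsilon\pi_\varepsilon$, where $\pi_\varepsilon$ is the uniform probability measure on $\partial B(0,\varepsilon)$ and

$$e_\varepsilon=\int_{B(0,R)}|\nabla h|^2,\qquad Ne_\varepsilon=\alpha+O(1/N).$$

On $B(0,R)$ we have $0\le h\le1\wedge(Cg(|z|)/N)$ and $N|\nabla h|\le C|z|^{1-d}\mathbf 1_{\{|z|>\varepsilon\}}$. Integrating over this ball in polar coordinates gives

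$$\Big(N\!\int|\nabla h|h^{1/2}\Big)^2+\Big(N\!\int h^{3/2}\Big)^2+N\!\int h^2+N\!\int|z|^2|\nabla h|^2\le C\eta_N.\tag{17}$$

Write $\rho=\tilde\rho\mathbf 1_D$, with $\tilde\rho$ bounded and Lipschitz. Every $v\in H_0^1(D)$, extended by zero, satisfies

$$\int_{D^c}v(x+z)^2dx\le\int\big(v(x+z)-v(x)\big)^2dx\le|z|^2\|\nabla v\|_2^2.\tag{18}$$

*First bound in* (16). Let $x\in D$, and let $\tau_x$ be the entrance time into $\overline B(x,\varepsilon)$. By Itô's formula for $h(\xi_{t\wedge\tau_x}-x)$,

$$\mathbf 1_{\{\tau_x\le t\}}=h(\xi_0-x)+\int_0^t\mathbf 1_{\{s<\tau_x\}}\nabla h(\xi_s-x)\cdot d\xi_s-h(\xi_t-x)+h(\xi_t-x)\mathbf 1_{\{\tau_x\le t\}}.$$

Integrate this identity against $N\rho(x)dx$. The function $N\rho*h$ has bounded Laplacian $-V_\varepsilon$, where $V_\varepsilon=Ne_\varepsilon\,\rho*\pi_\varepsilon$, so Itô's formula applies to it by mollification. For the path $\xi|_{[0,t]}$ with $t<\tau_D$, we obtain

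$$\delta=A_{V_\varepsilon-V}-\int_0^tZ_s\cdot d\xi_s+Y_t,\tag{19}$$

where

$$Z_s=N\int_{S_s}\rho(x)\nabla h(\xi_s-x)\,dx,\qquad Y_t=N\int_{S_t}\rho(x)h(\xi_t-x)\,dx.$$

Substitute $z=\xi_s-x$. On $\{s<\tau_D\}$, only $|z|\le\operatorname{diam}D$ contributes. The event $\xi_s-z\in S_s$ means that the Brownian motion $(\xi_s-\xi_{s-r})_{r\le s}$ comes within $\varepsilon$ of $z$. On $\{s<\tau_D\}$ this motion stays in $B(z,R)$. Hence

$$\mathrm P_{x_0}(\xi_s-z\in S_s,\ s<\tau_D)\le h(z)$$

for every starting point $x_0\in D$. By Minkowski's inequality and (17), both $Z_s\mathbf 1_{\{s<\tau_D\}}$ and $Y_s\mathbf 1_{\{s<\tau_D\}}$ have second moment at most $C\eta_N$. Itô's isometry, applied up to time $t\wedge\tau_D$, shows that the last two terms of (19) have squared $L^2(\mathbf m_\beta)$ norm $O(\eta_N)$.

For the first term of (19), note that on $D$,

$$|V_\varepsilon-V|(x)\le C\Big(\varepsilon+\frac1N+\int\mathbf 1_{\{x+z\notin D\}}\pi_\varepsilon(dz)\Big).$$

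By (5) and (18),

$$\mathbf m[A_{V_\varepsilon-V}^2]\le C\|(V_\varepsilon-V)u_0\|_2^2\le C(\varepsilon^2+N^{-2}).$$

This proves the first bound.

*Second bound in* (16). Let $W=V+\beta$ and $u=G_W\varphi=\varphi/(\lambda+\beta)$. By (4) and (5),

$$\mathbf m[\Psi e^{-A_V}\delta]=N\int\rho(x)J(x)\,dx-\int Vu^2,\tag{20}$$

where $J(x)=\langle\varphi,(G_W-G_W^K)\varphi\rangle$ with $K=\overline B(x,\varepsilon)$. The function $G_W^K\varphi$ is the $\mathcal E_W$-orthogonal projection of $u$ on $H_0^1(D\setminus K)$. Therefore

$$J(x)=\min\{\mathcal E_W(w,w):\ w-u\in H_0^1(D\setminus K)\}.\tag{21}$$

For any symmetric probability measure $\nu$, we claim that

$$\Big|\iint\rho(x)u(x+z)^2\nu(dz)\,dx-\int\rho u^2\Big|\le C\int|z|^2\nu(dz).\tag{22}$$

By (18), we may replace $\rho$ by $\tilde\rho$. By symmetry of $\nu$, the difference then equals

$$-\frac12\iint\big(\tilde\rho(x+z)-\tilde\rho(x)\big)\big(u(x+z)^2-u(x)^2\big)\,dx\,\nu(dz).$$

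The claim follows because $\tilde\rho$ is Lipschitz and $u^2\in W^{1,1}(\mathbb R^d)$.

For an upper bound on $J$, take $w=uh_x$ in (21), where $h_x=h(\cdot-x)$. This gives

$$J(x)\le\int u^2|\nabla h_x|^2+\mathcal E_W(u,uh_x^2)=\int u^2|\nabla h_x|^2+\int\varphi u\,h_x^2.$$

Apply (22) with $\nu=e_\varepsilon^{-1}|\nabla h|^2\mathbf 1_{B(0,R)}dz$. By (17), the quantity (20) is at most $C\eta_N$.

For a lower bound, let $\bar u(x)=\int u(x+z)\pi_\varepsilon(dz)$. Every $w$ admissible in (21) satisfies $\int\nabla w\cdot\nabla h_x=e_\varepsilon\bar u(x)$. The Cauchy–Schwarz inequality gives $J(x)\ge e_\varepsilon\bar u(x)^2$. Moreover,

$$\bar u(x)^2=\int u(x+z)^2\pi_\varepsilon(dz)-\frac12\iint\big(u(x+z)-u(x+z')\big)^2\pi_\varepsilon(dz)\pi_\varepsilon(dz').$$

By (18), and by (22) with $\nu=\pi_\varepsilon$, the quantity (20) is at least $-C(\varepsilon^2+1/N)$. This completes the proof of (16). $\Box$

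## 5 Proofs of the theorems and corollaries

**Proof of Theorem 1.** Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\lambda$, with no other eigenvalue of $H$ in its support. Define the matrices

$$(P_N)_{jl}=\langle\varphi_j,\chi(H_N)\varphi_l\rangle,\qquad(Q_N)_{jl}=\langle\varphi_j,(H_N-\lambda)\chi(H_N)\varphi_l\rangle.$$

They are uniformly bounded. Since $\|T_N-T\|\to0$, we have $P_N\to I$ and $Q_N\to0$ in probability and in mean. For large $N$, set

$$B_N=(\mathbf EP_N)^{-1/2}\,\mathbf EQ_N\,(\mathbf EP_N)^{-1/2},\qquad M_N=P_N^{-1/2}Q_NP_N^{-1/2},\tag{23}$$

with $M_N=0$ if $P_N$ is not positive definite. Then $B_N\to0$.

At $\lambda$, the functions $\chi(x)$ and $(x-\lambda)\chi(x)$ have derivatives $0$ and $1$. By (10),

$$\sqrt N(P_N-\mathbf EP_N)\to0,\qquad\sqrt N(Q_N-\mathbf EQ_N)-\Xi_N\to0$$

in probability. The map $(P,Q)\mapsto P^{-1/2}QP^{-1/2}$ is smooth near $(I,0)$, and its differential there is $(\dot P,\dot Q)\mapsto\dot Q$. Hence $\sqrt N(M_N-B_N)-\Xi_N\to0$ in probability.

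By norm convergence, with probability tending to one, the eigenvalues of $H_N$ in the support of $\chi$ are exactly $\lambda^N_{k+1},\dots,\lambda^N_{k+q}$, and $\chi$ equals $1$ at each of them. On this event, let $U_{jl}=\langle\varphi_j,\psi_l\rangle$ and $\Lambda=\operatorname{diag}(\lambda^N_{k+j}-\lambda)$. Then

$$P_N=UU^T,\qquad Q_N=U\Lambda U^T.$$

When $P_N$ is invertible, $\mathcal O=P_N^{-1/2}U$ is orthogonal and $M_N=\mathcal O\Lambda\mathcal O^T$. This identifies the spectrum of $M_N$. Since each $\mu_j$ is $1$-Lipschitz in operator norm, (2) follows.

Finally, let $o_l$ be the columns of $\mathcal O$. Since $P_N\to I$, we have $U-\mathcal O\to0$. Thus $\langle\psi_l,o_l\cdot\boldsymbol\varphi\rangle\to1$, which is the statement on eigenfunctions. $\Box$

**Proof of Theorem 2.** Let $\nu_N$ be the expectation of the spectral measure of $T_N$ in the state $\varphi$. It is a probability measure on $[0,r_0]$. Put $r_*=1/\lambda$.

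The function

$$r\mapsto\frac{(r-r_*)^2}{(1+r)(1+2r)}$$

is a linear combination of $1$, $\Phi_1$ and $\Phi_2$, and vanishes at $r_*$. Hence (13) gives $\int(r-r_*)^2\nu_N(dr)=O(\eta_N)$.

Any $\Phi\in C^2[0,r_0]$ agrees to first order at $r_*$ with a combination of $1$ and $\Phi_1$. The coefficients are $O(\|\Phi\|_{C^2})$ and the error is $O(\|\Phi\|_{C^2}(r-r_*)^2)$. Using (13) once more,

$$\Big|\int\Phi\,d\nu_N-\Phi(r_*)\Big|\le C\eta_N\|\Phi\|_{C^2}.\tag{24}$$

Taking $F(x)=(x-\lambda)\chi(x)$ gives $y\cdot(\mathbf EQ_N)y=O(\eta_N)$. Polarization and (23) yield (i).

Under the assumptions of (ii), we claim that for $F(x)=\Phi(1/x)$,

$$\varepsilon^{-2}\Big(\int\Phi\,d\nu_N-\Phi(r_*)\Big)\longrightarrow(y\cdot By)F'(\lambda)+\varpi\big(\Phi(0)-\Phi(r_*)\big).$$

This is trivial for $\Phi=1$, and it is (14) for $\Phi=\Phi_\beta$. By (24) and density, it holds for every $\Phi\in C^2[0,r_0]$. The same choice of $F$ as before gives $\varepsilon^{-2}\mathbf EQ_N\to B$. Since $\mathbf EP_N\to I$, (ii) follows. $\Box$

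**Proof of Corollary 1.** Work in the chosen eigenbasis of $B_N$, and put $C_N=\sqrt NB_N$. Let $E$ range over a bounded set of symmetric matrices, and let $E'$ be the part of $E$ outside the diagonal blocks.

The gaps between blocks diverge. Solving entry by entry, we find antisymmetric matrices $S_N\to0$ with $C_NS_N-S_NC_N=E'$. Then

$$e^{S_N}(C_N+E)e^{-S_N}=C_N+E-E'+o(1),$$

uniformly in $E$. Since $\Xi_N$ is tight, we may therefore delete its off-block entries in (2). With probability tending to one, the spectra of the different blocks are separated and in the natural order. The result follows. $\Box$

**Proof of Corollary 2.** For $d\le5$, we have $\sqrt N\eta_N\to0$, which gives (a). For $d=6$, we have $\sqrt N\varepsilon^2=(\alpha/c_6)^{1/2}$ and $c_6=4\pi^3$, which gives (b). In (c), $\sqrt N\varepsilon^2\to\infty$ and the eigenvectors of $B_N$ converge, up to sign, to those of $B$. Corollary 1 then applies with blocks of size one.

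In (d), the law of $\Gamma_N$ is invariant under the orthogonal group. Hence $\mathbf EP_N$ and $\mathbf EQ_N$ commute with every orthogonal matrix, and $B_N$ is scalar. The fourth moments of the uniform law on the sphere give

$$\operatorname{Cov}(\Xi_{ij},\Xi_{lm})=\tau^2(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})+\tau'\delta_{ij}\delta_{lm}$$

for some constant $\tau'$. The traceless part of $\Xi$ therefore has the law of the traceless part of $\tau\mathbf W$. We conclude by (2). $\Box$

## A Appendix: Proof of (14)

Here $d\ge5$ and $V\in C_c^\infty(D)$. We keep the notation of Section 4, but take $R=\infty$. Thus $h=h_1(\cdot/\varepsilon)$, $Ne_\varepsilon=\alpha$, and $V_\varepsilon=V+O(\varepsilon^2)$ uniformly.

By Taylor's formula,

$$\big|e^{-A_V}(e^{-\delta}-1+\delta-\delta^2/2)\big|\le\min(\delta^2,|\delta|^3)\le|\delta|^{5/2}.$$

Also $1/N=o(\varepsilon^2)$. In view of (15), we need the following two lemmas.

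**Lemma 4.** *We have $\mathbf m_\beta[|\delta|^{5/2}]=O(\varepsilon^{5/2})$ and*

$$\mathbf m[\Psi e^{-A_V}\delta^2]=2\gamma_d\,\varepsilon^2\int V^2u^2+o(\varepsilon^2).$$

**Lemma 5.** *We have*

$$\mathbf m[\Psi e^{-A_V}\delta]=\varepsilon^2\int V\Big(\frac{u\Delta u}d+\frac{|\nabla u|^2}{d-2}+\frac{2(V+\beta)u^2}{d(d-4)}\Big)+o(\varepsilon^2).$$

To deduce (14), substitute $u=\varphi/(\lambda+\beta)$ and $\Delta\varphi=(V-\lambda)\varphi$. Then write $V+\beta=(V-\lambda)+(\lambda+\beta)$, and use

$$\frac1d+\frac2{d(d-4)}=\frac{d-2}{d(d-4)}.$$

**Proof of Lemma 4.** After scaling,

$$\varepsilon^{-1}Z_s=c_d^{-1}\int V(\xi_s-\varepsilon z)\,\nabla h_1(z)\,\mathbf 1_{\{\xi_s-\varepsilon z\in S_s\}}\,dz.$$

By time reversal, the indicator has expectation at most $h_1(z)$. The integral $\int|\nabla h_1|h_1^{2/5}$ is finite because $2(d-2)/5>1$. Minkowski's inequality therefore bounds $\varepsilon^{-1}Z_s$ in $L^{5/2}$, uniformly in $s$ and in the starting point. The same argument shows that $\gamma_d<\infty$. It also gives

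$$\|Y_t\mathbf 1_{\{t<\tau_D\}}\|_{5/2}\le C\int_0^{\operatorname{diam}D}r\,\Big(1\wedge\frac\varepsilon r\Big)^{6/5}dr=o(\varepsilon).$$

Put $\mathcal M_t=\varepsilon^{-1}\int_0^tZ_s\cdot d\xi_s$. By the Burkholder–Davis–Gundy inequality, $\|\mathcal M_t\|_{5/2}\le C\sqrt t$. By (19),

$$\delta=-\varepsilon\mathcal M_\ell+o(\varepsilon)\quad\text{in }L^{5/2}(\mathbf m_\beta).\tag{25}$$

This proves the first statement.

Extend $\xi$ to negative times as a two-sided Brownian motion, and let $S_s^-$ be its sausage of radius $\varepsilon$ over $(-\infty,s]$. Define

$$\zeta_s=c_d^{-1}\int\nabla h_1(z)\,\mathbf 1_{\{\xi_s-\varepsilon z\in S_s^-\}}\,dz.$$

The process $(\zeta_{\varepsilon^2r})_{r\in\mathbb R}$ has a law that does not depend on $\varepsilon$. It is stationary and ergodic, being a functional of the shifted increments of Brownian motion. It is centred by symmetry, and $\mathrm E|\zeta_0|^2=\gamma_d$.

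Fix $s>0$ and $z$. By transience, the probability that $\xi_s-\varepsilon z\in S_s^-\setminus S_s$ tends to zero. Minkowski's inequality and dominated convergence then give

$$\varepsilon^{-1}Z_s-V(\xi_s)\zeta_s\to0\quad\text{in }L^{5/2},$$

with a bound uniform in $s$. Approximate the continuous function $s\mapsto V(\xi_s)$ by step functions and apply the $L^1$ ergodic theorem. Recalling that $\xi$ has generator $\Delta$, we find that for every $t$, in probability,

$$\langle\mathcal M\rangle_t\to2\gamma_d\int_0^tV(\xi_s)^2ds,\qquad\langle\mathcal M,\xi\rangle_t\to0.$$

For continuous martingales in a Brownian filtration, these two conditions imply stable convergence in law [11, Theorem IX.7.3]. The limit of $\mathcal M_t$ is, conditionally on $\xi$, a centred Gaussian variable with variance $2\gamma_d\int_0^tV(\xi_s)^2ds$.

The $L^{5/2}$ bound makes $\mathcal M_t^2$ uniformly integrable. Hence, for each bounded measurable functional $\Theta$ of $\xi$,

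$$\mathrm E_x[\Theta\,\mathcal M_t^2]\to2\gamma_d\,\mathrm E_x\Big[\Theta\int_0^tV(\xi_s)^2ds\Big].$$

We integrate in $x$ and $t$, using the domination by $Cte^{-\beta t}$. This gives

$$\mathbf m[\Psi e^{-A_V}\mathcal M_\ell^2]\to2\gamma_d\,\mathbf m[\Psi e^{-A_V}A_{V^2}]=2\gamma_d\int V^2u^2,$$

by (5). The second statement now follows from (25). $\Box$

**Proof of Lemma 5.** The function $u$ is smooth in $D$, and all estimates below are uniform in $x\in\operatorname{supp}\rho$. Let $w_0$ equal $u$ on $K=\overline B(x,\varepsilon)$, and extend it harmonically to $\mathbb R^d\setminus K$ so that it vanishes at infinity.

If $u_n$ is the component of degree $n$ of $\theta\mapsto u(x+\varepsilon\theta)$ in spherical harmonics, then

$$\int_{K^c}|\nabla w_0|^2=\varepsilon^{d-2}\sum_{n\ge0}(n+d-2)\|u_n\|_{L^2(\mathbb S^{d-1})}^2.$$

By Taylor's formula:

- the constant component is $u(x)+\varepsilon^2\Delta u(x)/(2d)+o(\varepsilon^2)$;
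- the component of degree one is $\varepsilon\nabla u(x)\cdot\theta+O(\varepsilon^2)$;
- the sum of the remaining components is $O(\varepsilon^2)$ in $H^1(\mathbb S^{d-1})$.

Adding the energy inside $K$, we obtain

$$\int_{\mathbb R^d}|\nabla w_0|^2=c_d\varepsilon^{d-2}\Big(u^2+\frac{\varepsilon^2u\Delta u}d\Big)(x)+d|B_1|\varepsilon^d|\nabla u(x)|^2+o(\varepsilon^d).\tag{26}$$

By the maximum principle, $|w_0-u(x)h_x|\le C\varepsilon h_x$. Since $\int h_1^2=|B_1|\frac{2d-4}{d-4}$, it follows that

$$\int_DWw_0^2=\frac{2d-4}{d-4}|B_1|\,\varepsilon^d\,W(x)u(x)^2+o(\varepsilon^d).\tag{27}$$

We claim that $J(x)$ equals the sum of (26) and (27), up to $o(\varepsilon^d)$. For the upper bound, multiply $w_0$ by a fixed function in $C_c^\infty(D)$ equal to $1$ near $\operatorname{supp}\rho$. The result is admissible in (21), and the energy changes by $O(\varepsilon^{2d-4})=o(\varepsilon^d)$.

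For the lower bound, let $w$ be admissible and put $v=w-w_0$. Then $v$ vanishes on $K$, so $\int\nabla w_0\cdot\nabla v=0$. By Sobolev's inequality,

$$\mathcal E_W(w,w)\ge\int|\nabla w_0|^2+\int_DWw_0^2+\|\nabla v\|_2^2-C\|h_x\|_{L^{2d/(d+2)}(D)}\|\nabla v\|_2.$$

The sum of the last two terms is at least $-C\|h_x\|^2_{L^{2d/(d+2)}(D)}$. Moreover,

$$\|h_x\|^2_{L^{2d/(d+2)}(D)}\le C(\varepsilon^{d+2}+\varepsilon^{2d-4})|\log\varepsilon|^2=o(\varepsilon^d).$$

This proves the claim.

Insert the expansion of $J(x)$ into (20), and use $Nc_d\varepsilon^{d-2}=\alpha$ and $N|B_1|\varepsilon^d=\alpha\varepsilon^2/(d(d-2))$. This gives the formula of the lemma. $\Box$
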